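# The stochastic nonlinear Schrödinger equation with Lévy noise: martingale solutions for all defocusing powers and strong solutions on arbitrary planar open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct mass-preserving martingale solutions of the stochastic nonlinear Schrödinger equation driven by an arbitrary finite-dimensional Lévy process in Marcus form. Every defocusing power is allowed, and neither heat kernel bounds nor a compact resolvent are needed. For the Dirichlet Laplacian on an arbitrary open subset of the plane, we prove pathwise uniqueness for every power and obtain strong solutions. The main tool is an $L^p_tL^\infty_x$ Strichartz estimate whose constant does not depend on the set. An example shows that uniqueness fails in the abstract framework.

## 1. Introduction

We consider the problem
$$
du=-i\big(Au+F(u)\big)dt-i\sum_{m=1}^N B_mu\diamond dL_m,\qquad u(0)=u_0. \tag{1.1}
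$$
Here $A\ge0$ is self-adjoint on $H=L^2(M)$, the $B_m$ are bounded and self-adjoint, $L$ is an $\mathbb R^N$-valued Lévy process, and $\diamond$ is the Marcus product. The model cases are

- a Laplacian on a domain or manifold, or one of its fractional powers;
- the defocusing $(+)$ and focusing $(-)$ nonlinearities $F(u)=\pm|u|^{\alpha-1}u$.

Brzeźniak, Hornung and Manna [BHM] constructed martingale solutions of (1.1), building on the Gaussian theory of [BHW1]. They assume that $M$ has finite measure, that an auxiliary operator has compact resolvent and generalized Gaussian bounds, and that $E_A=\mathcal D(A^{1/2})$ embeds compactly into $L^{\alpha+1}$. Their noise is a pure jump martingale with jumps bounded by one. They do not address uniqueness.

Hornung [Ho] treated unbounded domains for Wiener noise, still with Gaussian bounds and subcritical powers. On Euclidean space, jump noise is studied in [dBH, dBHO] and, for mass-subcritical powers, in [BLZ]. Liu, Xu, Yang and Zhang [LXYZ] recently obtained strong solutions of the energy-critical equation on $\mathbb R^3$ with square integrable Marcus noise. For Wiener noise, pathwise uniqueness is known on closed surfaces [BM, BHW1], on smooth planar domains [BFZ], and up to the cubic power on closed three-manifolds [BHW2].

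On a general planar domain, uniqueness is a difficulty even without noise. The arguments of Brezis–Gallouet [BG], Vladimirov [Vl] and Ogawa–Ozawa [OO] cover $\alpha\le3$. All powers are covered on smooth domains [An, BSS] and on polygons [BFHM], by Strichartz estimates that use the geometry of the boundary. We know of no uniqueness result for all powers on arbitrary, or even Lipschitz, planar domains.

Our existence proof uses a splitting scheme. The noise is never projected, and the Galerkin space is enlarged at each step by the current state. The deterministic steps then conserve mass and energy exactly, so no Littlewood–Paley theory is needed. The limit uses weak compactness, as in the deterministic theory [GV]. We need only the classical Skorokhod theorem, and not the variant with fixed noise used in [BHM] (on that variant, see [OS]).

For uniqueness in the plane, we show that waves disperse for a long time wherever the complement of $M$ has small capacity. Where the capacity is not small, an inequality in the spirit of Maz'ya [Ma] shows that a function in $H_0^1(M)$ can be large at only a few scales. The summation over short time intervals follows Burq, Gérard and Tzvetkov [BGT].

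Put $V=E_A\cap L^{\alpha+1}(M)$. Our results are the following.

**Theorem 1.1.** *Under Assumptions 2.1–2.4, problem (1.1) has a martingale solution on $[0,\infty)$ for every Lévy process $L$. Almost surely, it is càdlàg in $H$ and $\|u(t)\|_H=\|u_0\|_H$ for all $t$. If $L$ has bounded jumps, then $\mathbb E\sup_{t\le T}\|u(t)\|_V^q<\infty$ for all $q,T<\infty$.*

This contains the main theorem of [BHM]. It also covers every defocusing power on every open subset of a Riemannian manifold (Section 3).

**Theorem 1.2.** *Let $M\subset\mathbb R^2$ be any open set, $A$ the Dirichlet Laplacian, $F(u)=\pm|u|^{\alpha-1}u$ with $\alpha>1$, and $u_0\in H_0^1(M)$. Let Assumption 2.4 hold and let $L$ be any Lévy process.*

*a) Every martingale solution is almost surely càdlàg in $H_0^1(M)$ and lies in $L^p_{\rm loc}([0,\infty);L^\infty(M))$ for all $p<\infty$. Pathwise uniqueness holds.*

*b) Suppose that $F$ is defocusing, or $\alpha<3$, or $\alpha=3$ and $\|u_0\|_2$ is smaller than the $L^2$-norm of the ground state. Then on every stochastic basis carrying $L$ there is a unique global solution. It is adapted to the augmented filtration of $L$.*

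To our knowledge, Theorem 1.2 is new for $\alpha>3$ even when $L=0$. It rests on a linear estimate.

**Theorem 1.3.** *For each $p\in(2,\infty)$ there is $C_p$ such that, for every open $M\subset\mathbb R^2$, every $T\ge1$ and every solution of $i\partial_tu+\Delta u=f$ in $(0,T)\times M$,*
$$
\|u\|_{L^p(0,T;L^\infty(M))}\le C_p\big(\|u\|_{L^p(0,T;H_0^1(M))}+\|f\|_{L^p(0,T;L^2(M))}\big).
$$

Ground states of small discs show that $H_0^1$ cannot be replaced by $\mathcal D(A^{s/2})$ with $s<1$. Finally, uniqueness cannot be added to Theorem 1.1.

**Proposition 1.4.** *There are $A$, a nonlocal defocusing $F$, $B_1$ and $u_0$ satisfying all assumptions of [BHM] for which both pathwise uniqueness and uniqueness in law fail, for every real Lévy process $L$.*

We do not settle uniqueness for power nonlinearities on general domains in dimension $d\ge3$, or for rough Neumann problems.

Sections 2 and 3 contain the framework and examples. Theorem 1.1 is proved in Sections 4 and 5, Theorem 1.3 in Section 6, Theorem 1.2 in Section 7, and Proposition 1.4 in Section 8.

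## 2. General Framework and Assumptions

Let $M$ be a $\sigma$-finite measure space with $H=L^2(M)$ separable. The inner product $(\cdot,\cdot)$ is linear in its first argument. Let $A\ge0$ be self-adjoint and fix $\alpha>1$. The space $V$, normed by $\|x\|_{E_A}+\|x\|_{\alpha+1}$, is separable and reflexive.

**Assumption 2.1.** $V$ is dense in $H$.

We write $V\subset H\subset V^*$, with a pairing $\langle\cdot,\cdot\rangle$ extending the inner product.

**Assumption 2.2.**

i) The map $F:L^{\alpha+1}\to L^{(\alpha+1)/\alpha}$ is continuously real differentiable and satisfies
$$\|F(x)\|\lesssim\|x\|_{\alpha+1}^\alpha,\qquad \|F'[x]\|\lesssim\|x\|_{\alpha+1}^{\alpha-1},\qquad \langle F(x),x\rangle\in\mathbb R.$$
There is a real function $\hat F$ with $\hat F'[x]y=\operatorname{Re}\langle F(x),y\rangle$.

ii) If $x_j\rightharpoonup x$ in $V$, then $F(x_j)\rightharpoonup F(x)$ in $V^*$.

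Set
$$\mathcal E(x)=\tfrac12\|A^{1/2}x\|_H^2+\hat F(x),\qquad \mathcal N(x)=\|x\|_{E_A}^2+\|x\|_{\alpha+1}^{\alpha+1}.$$

**Assumption 2.3.** We have $u_0\in V$, and there are $c_0,C_0>0$ such that $1+\mathcal N(x)\le C_0(\mathcal E(x)+c_0)$ for all $x\in V$ with $\|x\|_H=\|u_0\|_H$.

**Assumption 2.4.** Each $B_m$ is bounded and self-adjoint on $H$, is bounded on $E_A$, and satisfies $\|B_mx\|_{\alpha+1}\lesssim\|x\|_{\alpha+1}$ for $x\in V$.

Put $B(l)=\sum_m l_mB_m$ and $U(l)=e^{-iB(l)}$. Then $U(l)$ is unitary on $H$, and the exponential series gives
$$\mathcal N(U(l)x)\le e^{c|l|}\mathcal N(x). \tag{2.1}$$

### 2.1. The Marcus integral

Let $L$ be a Lévy process with respect to a filtration $(\mathcal F_t)$ satisfying the usual conditions. Denote its Gaussian covariance by $Q$ and its Lévy measure by $\nu$. For a locally bounded predictable $H$-valued process $\xi$, set
$$
\begin{aligned}
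I_t(\xi)={}&-i\sum_m\int_0^tB_m\xi\,dL_m-\frac12\sum_{m,k}Q_{mk}\int_0^tB_mB_k\xi\,ds\\
&+\sum_{s\le t}\big[U(\Delta L_s)-1+iB(\Delta L_s)\big]\xi(s).
\end{aligned}
$$
For constant $\xi=x$ we have $I_t(x)=\Gamma(t)x$, where $\Gamma$ is a measurable function of the path of $L$. The process $\Gamma$ is càdlàg in the separable Banach algebra generated by $1,B_1,\dots,B_N$.

**Definition 2.5.** A *martingale solution* consists of a stochastic basis, a Lévy process on it with the law of $L$, and an adapted process $u$ with weakly càdlàg paths in $V$ such that, almost surely,
$$
u(t)=u_0-i\int_0^t(Au+F(u))\,ds+I_t(u_-)\quad\text{in }V^*\text{ for all }t\ge0. \tag{2.2}
$$
Here $u_-$ is the weak left limit. Such paths are locally bounded in $V$.

If $L$ has bounded jumps, then $L(t)=bt+W(t)+\int_0^t\!\int l\,\tilde\eta(ds,dl)$, where $\tilde\eta$ is the compensated version of the jump measure $\eta$. In this case
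$$
I_t(\xi)=\int_0^t\Lambda\xi\,ds+\mathcal M_t(\xi), \tag{2.3}
$$
where
$$
\begin{aligned}
\Lambda&=-iB(b)-\tfrac12\sum_{m,k} Q_{mk}B_mB_k+\int\big(U(l)-1+iB(l)\big)\nu(dl),\\
\mathcal M_t(\xi)&=-i\sum_m\int_0^tB_m\xi\,dW_m+\int_0^t\!\!\int(U(l)-1)\xi\,\tilde\eta(ds,dl).
\end{aligned}
$$
For $b=0$ and $Q=0$, equation (2.2) is therefore the equation of [BHM].

*Localization.* Let $L^R$ be $L$ with its jumps larger than $R$ removed, and let $\tau_R$ be the first time of such a jump. Then $\tau_R\to\infty$ almost surely, and the integrals $I$ built from $L$ and $L^R$ agree before $\tau_R$.

**Lemma 2.6.** *Let $w$ be adapted and weakly càdlàg in $V$. Suppose that $w(t)=w(0)+\int_0^ta\,ds+I_t(w_-)$, where $a$ is progressively measurable with locally bounded paths in $V^*$. Then $w$ is càdlàg in $H$, and*
$$\|w(t)\|_H^2=\|w(0)\|_H^2+2\int_0^t\operatorname{Re}\langle a,w\rangle\,ds.$$

*Proof.* Freezing $w$ at the value $w(\tau_R-)$ from time $\tau_R$ on reduces the claim to bounded jumps.

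We use the Itô formula of Gyöngy and Krylov [GK1, Theorem 1]. Suppose that $w=w(0)+\int a_1\,ds+\mathcal M$, where $\mathcal M$ is a locally square integrable $H$-valued martingale, and $\|w\|_V$, $\|a_1\|_{V^*}$ and their product are locally integrable. Then $w$ is càdlàg in $H$ and
$$d\|w\|_H^2=2\operatorname{Re}\langle a_1,w\rangle dt+2\operatorname{Re}(d\mathcal M,w_-)+d[\mathcal M].$$

Take $a_1=a+\Lambda w$ and $\mathcal M=\mathcal M(w_-)$. The terms containing $b$ or $dW$ vanish because $\operatorname{Re}(iB_mw,w)=0$. The two terms containing $Q$ cancel. By unitarity,
$$2\operatorname{Re}((U(l)-1)w,w)=-\|(U(l)-1)w\|_H^2.$$
The remaining terms are thus the integrals of $\|(U(l)-1)w_-\|_H^2$ against $-\nu\,ds$, $-\tilde\eta$ and $\eta$, whose sum is zero. ∎

## 3. Examples

The assumptions of [BHM], with $u_0\in E_A$, imply ours. There $V=E_A$ embeds compactly into $L^{\alpha+1}$, which gives Assumption 2.2 ii). Assumption 2.3 is immediate in their defocusing case. In their focusing case it follows from their interpolation hypothesis and Young's inequality.

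**Corollary 3.1.** *Let $M$ be any open subset of a Riemannian manifold and $A_1$ its Dirichlet or Neumann Laplacian. Let $A=A_1^\gamma$ with $\gamma>0$, and let Assumption 2.4 hold. Then Theorem 1.1 applies to every $u_0\in V$ in each of the following cases.*

*i) $F(u)=|u|^{\alpha-1}u$ with any $\alpha>1$.*

*ii) $M\subset\mathbb R^d$, $A$ is the Dirichlet Laplacian, $F(u)=-|u|^{\alpha-1}u$, and either $\alpha<1+4/d$, or $\alpha=1+4/d$ and $\|u_0\|_2$ is smaller than the $L^2$-norm of the ground state.*

*Proof.* We have $C_c^\infty(M)\subset V$, and Assumption 2.2 i) is standard.

Let $x_j\rightharpoonup x$ in $V$. For fixed $\lambda$, the functions $1_{[0,\lambda]}(A_1)x_j$ are bounded in $H^1$, and the remainders are $O(\lambda^{-\gamma/2})$ in $L^2$. The local Rellich theorem gives $x_j\to x$ in $L^2_{\rm loc}$. Since $F(x_j)$ is bounded in $L^{(\alpha+1)/\alpha}$, it converges weakly to $F(x)$.

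Assumption 2.3 is clear in case i). In case ii) it follows from the Gagliardo–Nirenberg inequality, with the sharp constant of [We] when $\alpha=1+4/d$. ∎

For $\gamma\le1$, multiplication by real bounded Lipschitz functions satisfies Assumption 2.4.

## 4. Energy Estimates for a Splitting Approximation

Fix a dense sequence $(\psi_j)$ in $V\setminus\{0\}$ and put $H_n=\operatorname{span}\{\psi_1,\dots,\psi_n\}$. For $x\in V$, let $\Phi_n(t,x)=z(t)$ solve the following ordinary differential equation in $H_n+\mathbb Cx$:
$$
(z',\varphi)=-i\langle Az+F(z),\varphi\rangle\quad\text{for all }\varphi\in H_n+\mathbb Cx,\qquad z(0)=x.
$$
The choices $\varphi=z$ and $\varphi=z'$ show that $\|z\|_H$ and $\mathcal E(z)$ are constant. In particular, $z$ is global.

The map $\Phi_n$ is Borel. Indeed, it is continuous for $x\in H_n$. It is also continuous for $x\notin H_n$, where Gram–Schmidt gives an orthonormal basis depending continuously on $x$.

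Let $h=1/n$, $t_k=kh$ and $\Delta_kL=L(t_{k+1})-L(t_k)$. Define
$$
x_0=u_0,\qquad y_k=\Phi_n(h,x_k),\qquad x_{k+1}=U(\Delta_kL)y_k,
$$
and set $u_n(t)=\Phi_n(t-t_k,x_k)$ on $[t_k,t_{k+1})$. Then $y_k$ is $\mathcal F_{t_k}$-measurable and $\|u_n(t)\|_H=\|u_0\|_H$. For $\psi\in H_n$,
$$
(u_n(t)-u_0-J_n(t),\psi)=-i\int_0^t\langle Au_n+F(u_n),\psi\rangle ds, \tag{4.1}
$$
where $J_n(t)=\sum_{t_{k+1}\le t}(U(\Delta_kL)-1)y_k$.

**Proposition 4.1.** *Put $R_n(T)=\sup_{t\le T}\|u_n(t)\|_V$. If $L$ has bounded jumps, then $\sup_n\mathbb ER_n(T)^q<\infty$ for all $q<\infty$. In general, $R_n(T)$ is bounded in probability.*

*Proof.* By localization it suffices to prove the first claim. Taylor's formula for $s\mapsto\mathcal E(U(sl)x)$, together with Assumptions 2.2 and 2.4 and (2.1), gives
$$
\mathcal E(U(l)x)=\mathcal E(x)+a(x)\cdot l+O\big(|l|^2e^{c|l|}\mathcal N(x)\big),\qquad |a(x)|\lesssim\mathcal N(x).
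$$
Let $X_k=\mathcal E(x_k)+c_0=\mathcal E(y_k)+c_0$. By Assumption 2.3, $X_{k+1}=X_k(1+z_k)$ with
$$z_k=a_k\cdot\Delta_kL+O\big(|\Delta_kL|^2e^{c|\Delta_kL|}\big)>-1.$$
Here $a_k$ is $\mathcal F_{t_k}$-measurable and uniformly bounded.

Since the jumps are bounded, $\mathbb Ee^{\theta L_m(h)}=1+O_\theta(h)$ for every real $\theta$, and $|\mathbb EL(h)|\lesssim h$. Comparison with $\sum_m(\cosh(\theta L_m(h))-1)$ for large $\theta$ gives $\mathbb E|L(h)|^2e^{c'|L(h)|}\lesssim h$ for every $c'$.

For $q\ge2$ and $z\ge-1$ we have $(1+z)^q\le1+qz+C_q(z^2+|z|^q)$. Hence
$$\mathbb E[X_{k+1}^q\mid\mathcal F_{t_k}]\le(1+Ch)X_k^q.$$
The maximal inequality for nonnegative supermartingales yields $\mathbb P(\max_{t_k\le T}X_k>\lambda)\le C_{q,T}\lambda^{-q}$. Finally, $q$ is arbitrary and $\|u_n(t)\|_V^2\lesssim X_k$ on $[t_k,t_{k+1})$. ∎

**Lemma 4.2.** *Let $\bar y_n=y_k$ on $(t_k,t_{k+1}]$. For each $t$, we have $J_n(t)-I_t(\bar y_n)\to0$ in probability in $H$. If $L$ has bounded jumps, then for $x\in H$*
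$$
\|\mathbb E(U(L(h))-1)x\|_H\lesssim h\|x\|_H,\qquad \mathbb E\|(U(L(h))-1)x\|_H^2\lesssim h\|x\|_H^2. \tag{4.2}
$$

*Proof.* We may assume bounded jumps. Let $g(l)=U(l)x$ with $\|x\|_H\le1$. Unitarity and the formula
$$\partial_mU(l)=-i\int_0^1U(sl)B_mU((1-s)l)\,ds$$
show that the first three derivatives of $g$ are uniformly bounded. With $\mathcal L$ the generator of $L$, Itô's formula gives
$$
g(L(h))-x=\int_0^h\mathcal Lg(L)\,ds+\int_0^h\nabla g(L)\cdot dW+\int_0^h\!\!\int\big(g(L_-+l)-g(L_-)\big)\tilde\eta(ds,dl).
$$
This implies (4.2).

If we replace $L$ and $L_-$ by $0$ in the integrands, we obtain $\Gamma(h)x$. This changes the three integrands by at most $C|L|$, $C|L|$ and $C|L_-||l|$. Since $\mathbb E|L(s)|^2\lesssim s$ for $s\le1$, the error $Z=(U(L(h))-1-\Gamma(h))x$ satisfies
$$\|\mathbb EZ\|_H\lesssim h^{3/2},\qquad \mathbb E\|Z\|_H^2\lesssim h^2.$$
Apply this conditionally to each $y_k$. By orthogonality of martingale differences, the sum of the $O(1/h)$ errors has second moment $O(h)$. The contribution of the last incomplete interval also has second moment $O(h)$. ∎

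Let $K$ be the Hilbert space completion of $H$ in the norm
$$\|x\|_K^2=\sum_j2^{-j}|(x,\psi_j)|^2/\|\psi_j\|_V^2.$$
Closed balls of $H$ and of $V$ are compact in $K$. On each of them, $K$ induces the weak topology.

**Proposition 4.3.** *The laws of $u_n$ are tight in $\mathbb D([0,\infty);K)$. Put $\pi_\delta w(s)=w(k\delta)$ for $s\in(k\delta,(k+1)\delta]$. Then*
$$
\lim_{\delta\to0}\limsup_n\mathbb E\int_0^t\|\bar y_n-\pi_\delta u_n\|_K^2\,ds=0. \tag{4.3}
$$

*Proof.* Let $\sigma\le\sigma'\le(\sigma+\delta)\wedge T$, with $\delta\le1$, be stopping times of the filtration $(\mathcal F_{\lfloor nt\rfloor/n})$, to which $u_n$ is adapted. Use (4.1) for $\psi_1,\dots,\psi_n$ and mass conservation for the other $\psi_j$. This gives
$$
\|u_n(\sigma')-u_n(\sigma)\|_K\lesssim\delta(1+R_n(T))^\alpha+\|J_n(\sigma')-J_n(\sigma)\|_H+2^{-n/2}.
$$
For bounded jumps, (4.2) and optional sampling bound the second moment of the middle term by $C(\delta+h)$.

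By Proposition 4.1 and localization, the left side therefore tends to zero in probability, uniformly in the stopping times, as first $n\to\infty$ and then $\delta\to0$. The processes take values in a fixed compact subset of $K$, so Aldous' criterion [Ka, Theorems 16.10 and 16.11] gives tightness.

In the same way, $\|\bar y_n(s)-u_n(s)\|_K\to0$ in probability for almost every $s$. Now (4.3) follows by bounded convergence. ∎

## 5. Construction of a Martingale Solution

**Lemma 5.1.** *Let $\psi\in H$ and $t,\rho,\varepsilon>0$. There is $\varepsilon'>0$, independent of the stochastic basis, such that $\mathbb E[1\wedge|(I_t(\xi),\psi)|]\le\varepsilon$ for every predictable $\xi$ with $\|\xi\|_H\le\rho$ and $\mathbb E\int_0^t\|\xi\|_K^2ds\le\varepsilon'$.*

*Proof.* By localization, assume bounded jumps. By (2.3) and the Itô isometry, $\mathbb E|(I_t(\xi),\psi)|^2\le C_t\,\mathbb E\int_0^tq(\xi)\,ds$, where
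$$
q(x)=|(\Lambda x,\psi)|^2+\sum_m|(B_mx,\psi)|^2+\int|((U(l)-1)x,\psi)|^2\nu(dl).
$$
By dominated convergence, $q$ is weakly sequentially continuous on $H$. For each $\theta>0$ we therefore have $q(x)\le\theta+C_\theta\|x\|_K^2$ whenever $\|x\|_H\le\rho$. ∎

We pass to the limit for pairs of approximations, as this is needed in Section 7.

**Proposition 5.2.** *Let $n_j,n_j'\to\infty$. Along a subsequence, $(L,u_{n_j},u_{n_j'})$ converges in law to a triple $(\bar L,u,u')$. The processes $u$ and $u'$ are martingale solutions on the same stochastic basis, both driven by $\bar L$.*

*Proof.* *Step 1.* Adjoin $\Gamma$ and the sequences $(R_{n_j}(T))_{T\in\mathbb N}$ and $(R_{n_j'}(T))_{T\in\mathbb N}$ as further coordinates. The joint laws are tight on a Polish space. By Skorokhod's theorem, copies of a subsequence converge almost surely.

The law of $(L,\Gamma)$ does not depend on $j$, so the limit $\bar\Gamma$ is the process associated with $\bar L$. The copies are pathwise bounded in $V$ on bounded time intervals, uniformly in $j$. Hence they converge weakly in $V$ at each continuity point of the limit in $K$. The limits are weakly càdlàg in $V$, and their $H$-norms are at most $\|u_0\|_H$.

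Let $D$ be the countable set of fixed discontinuity times of $u$ and $u'$. The increments of $L$ after time $s$ are independent of $(L,u_{n_j},u_{n_j'})$ up to time $s$. This property passes to the limit at times outside $D$, and then to all times by right-continuity. Thus $\bar L$ is a Lévy process for the usual augmentation of the filtration of $(\bar L,u,u')$.

*Step 2.* Fix $\psi\in\bigcup_n H_n$, $t\notin D$, and $\delta>0$ with no positive multiple in $D$. Define
$$
\begin{aligned}
\mathcal R^\delta(\Gamma,w)={}&(w(t)-u_0,\psi)+i\int_0^t\langle Aw+F(w),\psi\rangle ds\\
&-\sum_k\big([\Gamma(t\wedge(k+1)\delta)-\Gamma(t\wedge k\delta)]w(k\delta),\psi\big).
\end{aligned}
$$
For adapted $w$, the sum equals $(I_t(\pi_\delta w),\psi)$. By (4.1), (4.3) and Lemmas 4.2 and 5.1,
$$\lim_{\delta\to0}\limsup_n\mathbb E[1\wedge|\mathcal R^\delta(\Gamma,u_n)|]=0.$$
For fixed $\delta$, the copies of $\mathcal R^\delta(\Gamma,u_{n_j})$ converge almost surely to $\mathcal R^\delta(\bar\Gamma,u)$. For the integral term, this uses Assumption 2.2 ii) and dominated convergence. Consequently, $\mathcal R^\delta(\bar\Gamma,u)\to0$ in probability as $\delta\to0$ through admissible values.

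*Step 3.* We have $\pi_\delta u(s)\to u(s-)$ in $K$ for every $s>0$. Lemma 5.1 and Step 2 give (2.2) at time $t$, tested with $\psi$. Right-continuity and density give (2.2) in full. The same argument applies to $u'$. ∎

*Proof of Theorem 1.1.* Proposition 5.2 gives a solution. Since $\operatorname{Re}\langle i(Au+F(u)),u\rangle=0$, Lemma 2.6 gives the càdlàg property in $H$ and mass conservation. The moment bounds follow from Proposition 4.1, weak lower semicontinuity and Fatou's lemma. ∎

## 6. A Strichartz Estimate on Arbitrary Planar Open Sets

In this section $M\subset\mathbb R^2$ is open and $A$ is the Dirichlet Laplacian. **No constant depends on $M$**, so we may rescale freely. Functions on $M$ are extended by zero, and $g(A)$ acts on functions on $\mathbb R^2$ after restriction to $M$.

We use two standard facts.

- *Domination:* $0\le e^{-sA}f\le e^{s\Delta}f$ for $f\ge0$, where $\Delta$ is the Laplacian on $\mathbb R^2$ [Da, Theorem 2.1.6].
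- *Finite propagation speed:* $\cos(s\sqrt A)f$ is supported within distance $|s|$ of the support of $f$. This follows from the Davies–Gaffney estimate implied by domination [Si, Theorem 2].

Put
$$r=(1+A)^{-1},\qquad r_0=(1-\Delta)^{-1},\qquad D=r_0-r.$$
The operator $r_0$ is convolution with an exponentially decaying probability density $G\in L^2$. By domination, $r$ and $D$ have symmetric kernels between $0$ and $G(x-y)$. All three operators are therefore contractions on every $L^q$, and are bounded from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$.

The function $\kappa=D1=1-r1$ takes values in $[0,1]$. Its local integrals will play the role of the capacity of the complement of $M$. Symmetry gives
$$\|Dv\|_1\le\int\kappa|v|. \tag{6.1}$$
Schur's test gives $(r\varphi,\varphi)\le\int(r1)|\varphi|^2$. Hence
$$
\int\kappa|\varphi|^2\le((1-r)\varphi,\varphi)\le\|\nabla\varphi\|_2^2,\qquad\varphi\in H_0^1(M). \tag{6.2}
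$$

Fix a real $\chi\in C_c^\infty(\mathbb R)$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[4,\infty)$. Set $\beta(\lambda)=\chi(\lambda)-\chi(4\lambda)$ for $\lambda\ge0$, and $\beta_k=\beta(4^{-k}A)$.

### 6.1. Dispersion where the capacity is small

**Lemma 6.1.** *Let $g$ be smooth and supported in a fixed bounded interval. Then $g(A)$ is bounded on $L^1$ and $L^\infty$, with norm $\lesssim\|g\|_{C^3}$. If $f\in L^2$ is supported in $B(x,1)$, then*
$$\int_{|y-x|>\rho}|g(A)f|\,dy\lesssim\rho^{-1}\|g\|_{C^3}\|f\|_1,\qquad\rho\ge1.$$

*Proof.* Take $x=0$ and $\|f\|_1=1$. With $g_1(s)=(1+s^2)g(s^2)$, we have
$$g(A)f=\frac1{2\pi}\int\hat g_1(s)\cos(s\sqrt A)\,rf\,ds.$$
Domination gives $\|rf\|_{L^2(|y|>\rho)}\lesssim(1+\rho)^{-2}$ for $\rho\ge0$. Use finite propagation speed for $|s|\le\rho/2$ and the $L^2$ bound for $|s|>\rho/2$. We obtain
$$\|g(A)f\|_{L^2(|y|>\rho)}\lesssim\rho^{-2}\int(1+s^2)|\hat g_1|\,ds\lesssim\rho^{-2}\|g\|_{C^3}.$$
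Cauchy–Schwarz on dyadic annuli gives the tail estimate. Together with $\|g(A)f\|_2\lesssim\|g\|_\infty$, it yields $\|g(A)f\|_1\lesssim\|g\|_{C^3}$. Splitting a general $f$ into pieces supported in unit balls gives the $L^1$ bound. Duality gives the $L^\infty$ bound. ∎

**Lemma 6.2.** *There is $\varepsilon_0>0$ with the following property. If $\ell\ge0$ is an integer, $\ell\int_{B(x,2^\ell)}\kappa\le\varepsilon_0$, and $f\in L^2$ is supported in $B(x,1)$, then*
$$\|e^{-itA}\beta(A)^2f\|_\infty\lesssim(1+|t|)^{-1}\|f\|_1,\qquad|t|\le2^{\ell/5}.$$

*Proof.* Let $\|f\|_1=1$ and $u(t)=e^{-itA}\beta(A)^2f$. Factoring out $r$ on both sides shows that $\|u(t)\|_\infty\lesssim1$. This settles $\ell=0$.

Now let $\ell\ge1$, $T=2^{\ell/5}$ and $c=\varepsilon_0/\ell$. By complex conjugation it suffices to consider $0\le t\le T$.

*Step 1.* For $0\le j\le3$, Lemma 6.1 bounds the $L^1$-norm of $r^ju(t)$ outside $B(x,2^\ell)$ by $CT^32^{-\ell}=CT^{-2}$. By (6.1),
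$$
\|Dr^ju(t)\|_1\le c\|u(t)\|_\infty+CT^{-2}. \tag{6.3}
$$
Since $\|Dr^ju\|_\infty\le\|u\|_\infty\lesssim1$, interpolation gives
$$
\|Dr^ju(t)\|_2\le c^{1/2}\|u(t)\|_\infty+CT^{-1}. \tag{6.4}
$$

*Step 2.* Put $v=r_0ru$. Then $i\partial_tv=r_0u-v$ and $-\Delta v=ru-v$. Thus, on all of $\mathbb R^2$,
$$i\partial_tv+\Delta v=Du.$$
Moreover, $\|v(0)\|_1\lesssim1$ by Lemma 6.1. The formula $r_0^2=\int_0^\infty se^{-s}e^{s\Delta}ds$ gives
$$\|r_0^2e^{it\Delta}\|_{L^1\to L^\infty}\le\int_0^\infty\frac{se^{-s}}{4\pi|s+it|}\,ds\lesssim\frac1{1+|t|}.$$
By Duhamel's formula and (6.3),
$$
\|r_0^2v(t)\|_\infty\lesssim\frac1{1+t}+\int_0^t\frac{c\|u(s)\|_\infty+T^{-2}}{1+t-s}\,ds. \tag{6.5}
$$

*Step 3.* Telescoping $r_0^3-r^3$ gives
$$r^5u=rr_0^2v-\sum_{j=0}^2rr_0^jDr^{3-j}u.$$
We also have $u=g(A)r^5u$ for a fixed $g\in C_c^\infty$ equal to $(1+\lambda)^5$ on the support of $\beta$. Lemma 6.1, the bound $r:L^2\to L^\infty$ and (6.4) yield
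$$
\|u(t)\|_\infty\lesssim\|r_0^2v(t)\|_\infty+c^{1/2}\|u(t)\|_\infty+T^{-1}. \tag{6.6}
$$

Let $\mu=\sup_{0\le t\le T}(1+t)\|u(t)\|_\infty$, which is finite. We have
$$\int_0^t\frac{ds}{(1+t-s)(1+s)}\lesssim\frac{\log(2+t)}{1+t}.$$
Therefore (6.5) and (6.6) give
$$\mu\le C+C\big(c^{1/2}+c\log(2+T)\big)\mu\le C+C'(\varepsilon_0^{1/2}+\varepsilon_0)\mu.$$
For small $\varepsilon_0$, the last term can be absorbed. ∎

Fix this $\varepsilon_0$. For integers $k,\ell\ge0$, define
$$
\kappa_k=1-(1+4^{-k}A)^{-1}1,\qquad E_{k,\ell}=\Big\{x\in\mathbb R^2:\ \ell\,4^k\!\int_{B(x,2^{\ell-k})}\kappa_k\le\varepsilon_0\Big\}.
$$
Under dilation by $2^k$, the set $E_{k,\ell}$ becomes the set $E_{0,\ell}$ of the dilated domain. Note that $E_{k,0}=\mathbb R^2$. Let $\ell_k(x)$ be the largest $\ell\in\{0,\dots,k\}$ with $x\in E_{k,\ell}$.

**Lemma 6.3.** *Let $u,f,p,T$ be as in Theorem 1.3, and let $\theta=1/(10p)$. Then*
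$$
\sum_{k\ge1}\int_0^T\|2^{\theta\ell_k}\beta_ku\|_\infty^p\,dt\lesssim_p\int_0^T\big(\|\nabla u\|_2^p+\|f\|_2^p\big)dt.
$$

*Proof.* Cover $E_{0,\ell}$ by countably many unit balls centred in it. Lemma 6.2 then gives
$$\|e^{-itA}\beta(A)^21_{E_{0,\ell}}\|_{L^1\to L^\infty}\lesssim(1+|t|)^{-1},\qquad|t|\le2^{\ell/5}.$$
The right side belongs to $L^{p/2}(\mathbb R)$. The $TT^*$ argument, Young's inequality and rescaling therefore yield
$$
\|1_{E_{k,\ell}}\beta_ke^{-itA}\varphi\|_{L^p(J;L^\infty)}\lesssim_p2^k4^{-k/p}\|\varphi\|_2
$$
on every interval $J$ of length at most $h=4^{-k}2^{\ell/5}$.

Let $\ell\le k$, so that $h\le1$. Partition $[0,T]$ into intervals $J$ with lengths in $[h/2,h]$. Put $\Pi_k=1_{[4^{k-1},4^{k+1}]}(A)$, so that $\beta_k=\beta_k\Pi_k$. For every $s\in J$, Duhamel's formula from time $s$ and Minkowski's inequality give
$$
\|1_{E_{k,\ell}}\beta_ku\|_{L^p(J;L^\infty)}\lesssim_p2^k4^{-k/p}\Big(\|\Pi_ku(s)\|_2+\int_J\|f\|_2\,dt\Big).
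$$
Take $p$-th powers, average over $s\in J$, and sum over $J$. Since $4^{-k}/h=2^{-\ell/5}$ and $2^kh\le2^{-4k/5}$, we get
$$
\int_0^T\|1_{E_{k,\ell}}\beta_ku\|_\infty^p\,dt\lesssim_p2^{-\ell/5}\int_0^T\Big[(2^k\|\Pi_ku\|_2)^p+2^{-4kp/5}\|f\|_2^p\Big]dt.
$$
Multiply by $2^{\theta p\ell}=2^{\ell/10}$, and sum over $0\le\ell\le k$ and $k\ge1$. Since $p\ge2$, we have $\sum_k(2^k\|\Pi_ku\|_2)^p\lesssim\|\nabla u\|_2^p$. This proves the claim. ∎

### 6.2. The scales where the capacity is not small

For $\varphi\in H_0^1(M)$, let $m_k(x)$ be the mean of $|\varphi|$ over the annulus $\{2^{-k}<|y-x|<2^{1-k}\}$.

**Lemma 6.4.** *For all $\theta>0$, $\ell\ge1$ and $x\in\mathbb R^2$,*
$$\sum_{k\ge0:\ x\notin E_{k,\ell}}m_k(x)^2\lesssim_\theta2^{\theta\ell}\|\nabla\varphi\|_2^2.$$

*Proof.* Replacing $\varphi$ by $|\varphi|$, we may assume $\varphi\ge0$. First consider $k=0$ and $x=0\notin E_{0,\ell}$. Write $m=m_0(0)$.

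Let $n=n_0\ell$, where $n_0$ is a large absolute integer. Put
$$S=\{2^{-2n}<|y|<2^{2n}\},\qquad e=\int_S|\nabla\varphi|^2.$$
In the coordinates $(\log|y|,\arg y)$, the set $S$ is a cylinder of length comparable to $n$. Its area element is $dy/|y|^2$, and the Dirichlet integral is unchanged. The Poincaré and Sobolev inequalities on this cylinder give
$$
\|\varphi-m\|_{L^q(S,\,dy/|y|^2)}^2\le C_qn^2e,\qquad2\le q<\infty. \tag{6.7}
$$

Let $\zeta$ equal one on $\{2^{-n}\le|y|\le2^n\}$, vanish outside $S$, and be linear in $\log|y|$ in between. Then $|\nabla\zeta|\lesssim1/(n|y|)$ and $\int|\nabla\zeta|^2\lesssim1/n$. By (6.2), and by (6.7) with $q=2$,
$$
\int\kappa\zeta^2\varphi^2\le\|\nabla(\zeta\varphi)\|_2^2\le Ce+Cm^2/n. \tag{6.8}
$$

Put $S'=\{2^{-n}<|y|<2^\ell\}$ and $c=\int_{S'}\kappa$. Since $\kappa\le1$ and $0\notin E_{0,\ell}$,
$$c\ge\varepsilon_0/\ell-\pi4^{-n}\ge\varepsilon_0/(2\ell)$$
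for large $n_0$. On $S'$ we have $\zeta=1$ and $|y|^2\le4^\ell$. Hölder's inequality, (6.7) and (6.8) give
$$
cm^2\le2\int_{S'}\kappa\varphi^2+2\int_{S'}\kappa|\varphi-m|^2\le Ce+\frac{Cm^2}n+C_qc^{1-2/q}4^{2\ell/q}n^2e.
$$
For large $n_0$ we have $C/n\le c/2$. Thus $m^2\lesssim_q\ell^34^{2\ell/q}e$.

Now rescale this inequality to each $k$ with $x\notin E_{k,\ell}$. Every point lies in $O(\ell)$ of the rescaled annuli $S$. The sum in question is therefore at most $C_q\ell^44^{2\ell/q}\|\nabla\varphi\|_2^2$. Choose $q>\max(2,4/\theta)$. ∎

**Lemma 6.5.** *For $\theta>0$ and $\varphi\in H_0^1(M)$,*
$$\|\varphi\|_\infty\lesssim_\theta\|\varphi\|_{H^1}+\sup_{k\ge1}\|2^{\theta\ell_k}\beta_k\varphi\|_\infty.$$

*Proof.* Normalize $\|\varphi\|_{H^1}=1$ and denote the supremum by $g$. Put
$$s_k=\chi(4^{-k}A)\varphi=s_0+\sum_{j=1}^k\beta_j\varphi.$$

*Step 1.* We claim that
$$|s_k|\le m_k+C\|\nabla\varphi\|_2\quad\text{almost everywhere}. \tag{6.9}$$
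By scaling, take $k=0$. Since $|(1+\lambda)\chi(\lambda)-1|\lesssim\lambda^{1/2}$ and $r:L^2\to L^\infty$ is bounded,
$$\|s_0-r\varphi\|_\infty\lesssim\|\nabla\varphi\|_2.$$
Also $|r\varphi|\le G*|\varphi|$. Let $a$ be the normalized indicator of $\{1<|y|<2\}$. The function $\hat G-\hat a$ lies in $L^2$ and is $O(|\xi|)$ at zero, so $(\hat G-\hat a)/|\xi|\in L^2$. Consequently,
$$\big\|G*|\varphi|-m_0\big\|_\infty\lesssim\|\nabla\varphi\|_2,$$
which proves (6.9).

*Step 2.* Fix $k$, and fix $x$ outside a null set. Let $j_0\le k$ be the largest index such that $j_0=0$ or $m_{j_0}(x)\le1$. By (6.9) and $\|s_0\|_\infty\lesssim1$, we have $|s_{j_0}(x)|\le C$. Hence
$$|s_k(x)|\le C+g\sum_{j\ge1:\ m_j(x)>1}2^{-\theta\ell_j(x)}.$$
The indices with $\ell_j(x)=j$ contribute at most $C_\theta$ to the sum.

If $\ell_j(x)=\ell-1<j$, then $x\notin E_{j,\ell}$. By Lemma 6.4, applied with $\theta/2$, at most $C_\theta2^{\theta\ell/2}$ such indices satisfy $m_j(x)>1$. The remaining contribution is therefore at most $C_\theta\sum_\ell2^{-\theta\ell/2}$.

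Thus $\|s_k\|_\infty\lesssim_\theta1+g$ uniformly in $k$. Since $s_k\to\varphi$ in $L^2$, the lemma follows. ∎

*Proof of Theorem 1.3.* Apply Lemma 6.5 to $u(t)$ with $\theta=1/(10p)$. Take $p$-th powers, integrate in time and use Lemma 6.3. ∎

In particular, for $T\ge1$ and $p<\infty$,
$$
\|e^{-itA}\varphi\|_{L^p(0,T;L^\infty)}\le C_pT^{1/p}\|\varphi\|_{H_0^1}. \tag{6.10}
$$

## 7. Pathwise Uniqueness and Strong Solutions

We remain in the planar setting, where $V=E_A=H_0^1(M)$. The next lemma transfers (6.10) to stochastic convolutions by a dyadic argument of Christ–Kiselev type [CK].

**Lemma 7.1.** *Let $Y$ be a square integrable càdlàg martingale in $H_0^1(M)$ with $Y(0)=0$. For $T\ge1$ and $2<p<\infty$,*
$$\mathbb E\|e^{-itA}Y(t)\|_{L^p(0,T;L^\infty)}\le C_{p,T}\big(\mathbb E\|Y(T)\|_{H^1}^2\big)^{1/2}.$$

*Proof.* Let $Y_n(t)$ be the value of $Y$ at the left endpoint of the dyadic subinterval of $[0,T)$ of generation $n$ that contains $t$. Then $Y_0=0$. On each such interval, $Y_n-Y_{n-1}$ is either zero or the increment of $Y$ over the preceding interval.

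For any such interval $J$, Hölder's inequality and (6.10) with exponent $2p$ give
$$\|e^{-itA}\varphi\|_{L^p(J;L^\infty)}\le C_{p,T}2^{-n/(2p)}\|\varphi\|_{H^1}.$$
Denote the increments of $Y$ by $\Delta_JY$. Since $\ell^2\subset\ell^p$,
$$
\|e^{-itA}(Y_n-Y_{n-1})\|_{L^p(0,T;L^\infty)}\le C_{p,T}2^{-n/(2p)}\Big(\sum_J\|\Delta_JY\|_{H^1}^2\Big)^{1/2}.
$$
The last sum has expectation $\mathbb E\|Y(T)\|_{H^1}^2$. Sum over $n$. Since $Y_n(t)\to Y(t)$ for almost every $t$, lower semicontinuity and Fatou's lemma finish the proof. ∎

*Proof of Theorem 1.2.* *Ad a).* Let $u$ be a solution and fix $T\ge1$. Put
$$\sigma_R=\inf\{t:\|u(t)\|_{H^1}>R\},\qquad\xi=u_-1_{(0,\sigma_R]}.$$
Build $\Lambda$ and $\mathcal M$ from $L^R$, and set
$$Y(t)=\int_0^te^{isA}\,d\mathcal M_s(\xi),\qquad Z(t)=e^{-itA}Y(t).$$
By Assumption 2.4, $Y$ is a square integrable martingale in $H_0^1$. Thus $Z$ is càdlàg in $H_0^1$. By Lemma 7.1, it lies in $L^p(0,T;L^\infty)$ almost surely. The stochastic Fubini theorem gives $Z(t)=-i\int_0^tAZ\,ds+\mathcal M_t(\xi)$ in $V^*$.

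On the event $\{\sigma_R\wedge\tau_R>T\}$, the function $v=u-Z$ belongs to $L^\infty(0,T;H_0^1)$ and solves
$$i\partial_tv-Av=F(u)+i\Lambda u. \tag{7.1}$$
The right side is bounded in $L^2$, because $H_0^1(M)\subset L^{2\alpha}$. Theorem 1.3 gives $v\in L^p(0,T;L^\infty)$, and hence $u\in L^p(0,T;L^\infty)$. As $R\to\infty$, these events exhaust a set of full probability.

Next, $\|F(u)\|_{H^1}\lesssim\|u\|_\infty^{\alpha-1}\|u\|_{H^1}$. The right side of (7.1) therefore lies in $L^1(0,T;H_0^1)$. By Duhamel's formula, $v$ is continuous in $H_0^1$, so $u$ is càdlàg in $H_0^1$.

Finally, let $u$ and $u'$ be solutions on the same basis with the same noise. Apply Lemma 2.6 to $w=u-u'$:
$$
\|w(t)\|_2^2\le\|w(0)\|_2^2+2\alpha\int_0^t(\|u\|_\infty+\|u'\|_\infty)^{\alpha-1}\|w\|_2^2\,ds.
$$
The coefficient is almost surely locally integrable. Gronwall's lemma proves pathwise uniqueness.

*Ad b).* Assumptions 2.1–2.3 hold by Corollary 3.1. Construct $u_n$ on the given basis. By Proposition 5.2 and part a), any two subsequences of $(u_n)$ have a further joint subsequence whose limit law is concentrated on the diagonal. By the criterion of Gyöngy and Krylov [GK2, Lemma 1.1], this property implies that $u_n$ converges in probability in $\mathbb D([0,\infty);K)$.

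The limit $u$ is adapted to the augmented filtration of $L$. The pair $(L,u)$ has the limit law from Proposition 5.2, so $\mathcal R^\delta(\Gamma,u)\to0$ in probability. Step 3 of that proof now gives (2.2) on the given basis. ∎

## 8. Non-uniqueness in the Abstract Framework

We embed an inviscid dyadic model into the equation. The use of self-similar solutions and time reversal to obtain non-uniqueness in such models is known from [BFM].

*Proof of Proposition 1.4.* *Step 1.* Let $\lambda_0=1$ and $\lambda_k=1+2^k$ for $k\ge1$, so that
$$\lambda_0+\lambda_{k+1}=2\lambda_k,\qquad k\ge1. \tag{8.1}$$
Let $M\subset\mathbb R^2$ be a bounded union of disjoint open discs $M_k$, $k\ge0$, with first Dirichlet eigenvalues $\lambda_k$ and normalized ground states $\varphi_k$. This is possible because the radii are comparable to $2^{-k/2}$.

Take the Dirichlet Laplacian as $A$, and let $\alpha=3$. This operator is strictly positive, has compact resolvent and satisfies Gaussian bounds. The embedding $H_0^1(M)\subset L^4(M)$ is compact.

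For $k\ge1$, define
$$
a_k=2^{-5k/9},\qquad b_k=-2^{-k}\sum_{j=1}^k2^{j-1}a_j^2,\qquad\gamma_k=\frac{b_k}{a_k^2a_{k+1}},
$$
and put $b_0=\gamma_0=0$. Then
$$\sum_k2^ka_k^2<\infty,\qquad b_{k-1}-2b_k=a_k^2,\qquad|\gamma_k|\lesssim2^{2k/3}.$$
The coordinates $z_k=(u,\varphi_k)$ satisfy $|z_k|\le|M_k|^{1/4}\|u\|_4\lesssim2^{-k/4}\|u\|_4$. Since $2/3<3/4$,
$$P(u)=\sum_{k\ge1}\gamma_k\operatorname{Im}(z_0z_{k+1}\bar z_k^2)$$
is a continuous quartic form on $L^4$, with $|P(u)|\le C_1\|u\|_4^4$. It is invariant under multiplication by phases.

*Step 2.* Consider the deterministic equation with potential energy $P$. By (8.1), the ansatz $v=\sum_{k\ge0} x_k(t)e^{-i\lambda_kt}\varphi_k$ with real $x_k$ reduces it to
$$
x_0'=\sum_{k\ge1}\gamma_kx_{k+1}x_k^2,\qquad x_k'=x_0(\gamma_{k-1}x_{k-1}^2-2\gamma_kx_kx_{k+1}),\quad k\ge1.
$$
Put $x_k=a_k\rho$ for $k\ge1$, and $c=\sum a_k^2=-\sum b_k$. The system becomes
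$$x_0'=-c\rho^3,\qquad\rho'=x_0\rho^2.$$
Take $x_0(0)=\rho(0)=1$. The quantity $\|v\|_2^2=x_0^2+c\rho^2$ is conserved, so $v$ is global, bounded and continuous in $H_0^1$. Moreover, $P(v)=0$ and
$$\|\nabla v\|_2^2=\|v\|_2^2+\rho^2\sum_{k\ge1}2^ka_k^2.$$
This quantity is strictly increasing for small $t$.

*Step 3.* Choose $s_0>\sup_t\|v(t)\|_4^4/\|v(t)\|_2^4$. Let $\Theta$ be smooth and constant on $[0,s_0]$, with $\Theta(s)\ge(C_1+1)s$ everywhere and equality for large $s$. Set
$$\hat F(u)=P(u)+\|u\|_2^4\,\Theta\big(\|u\|_4^4/\|u\|_2^4\big),\qquad\hat F(0)=0.$$
Then $\|u\|_4^4\le\hat F(u)\lesssim\|u\|_4^4$, and $\hat F$ is phase invariant and homogeneous of degree four.

Its first two derivatives are continuous and bounded on the unit sphere of $L^4$. Indeed, on that sphere $\hat F$ is a polynomial wherever $\|u\|_2$ is small. Thus the gradient $F$ of $\hat F$ satisfies the defocusing assumptions of [BHM].

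Near the orbit of $v$, the added term is $\Theta(0)\|u\|_2^4$, and it only rotates the phase. Hence
$$w_1(t)=e^{-i\omega t}v(t),\qquad\omega=4\Theta(0)\|v(0)\|_2^2,$$
solves (1.1) with $L=0$ and $u_0=v(0)$. Its energy is strictly increasing for small $t$.

On the other hand, for $L=0$ the scheme of Section 4 conserves $\mathcal E$. By the compact embedding, $\mathcal E$ is weakly lower semicontinuous on $H_0^1$. Proposition 5.2 therefore yields a solution $w_2$ with the same initial value and $\mathcal E(w_2(t))\le\mathcal E(u_0)$.

Finally, take $N=1$, $B_1=1$ and any real Lévy process $L$. By Itô's formula, both $e^{-iL(t)}w_1(t)$ and $e^{-iL(t)}w_2(t)$ solve (1.1). Their energies are deterministic and differ for small $t>0$, so their laws differ. ∎
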